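\documentclass[12pt]{article}

\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\diff}{\text{\sf Diff}}
\newcommand{\n}{\noindent}
\newcommand{\F}{\mathbf F}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\BM}{H^{BM}}
\newcommand{\rp}{\mathbb R {\rm P}}
\newcommand{\cp}{\mathbb C {\rm P}}
\newcommand{\grt}{\mathfrak{grt}_1}
\newenvironment{pf}[1][Proof]{\par\noindent{\em #1:} }{ $\square$\par\bigskip}

\begin{document}
\title{On the high-dimensional cohomology of the \\ mapping class group of a non-orientable surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The rational cohomology of the mapping class group $\Gamma(N_g)$ of a closed
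non-orientable surface is studied in degree $2g-6$, one less than its virtual cohomological
dimension. For $g=2h+1$ we prove that in this degree it restricts onto the cohomology of the
extended mapping class group of an orientable surface of genus $h$ with one marked point.
The proof uses configuration spaces of branch points in a half-plane and a mod-2 count based on the
cubic resolvent. It follows that $H^{2g-6}(\Gamma(N_g);\Q)$ grows exponentially for
$g\equiv 1 \pmod 4$, so the non-orientable analogue of the Church--Farb--Putman vanishing
conjecture is false. We deduce exponential lower bounds for the groups $\Gamma^k(N_g)$ with any
number of punctures.
\end{abstract}


\section{Introduction}

Let $N_g$ be the connected sum of $g\geq 3$ projective planes, and let $S_h$ be the closed orientable
surface of genus $h$. We write $\Gamma(N_g)=\pi_0\diff(N_g)$ for the {\em mapping class group} of $N_g$,
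and $\Gamma^k(N_g)$ for the group obtained from the diffeomorphisms which preserve a set of $k$ points.
The cohomology of $\Gamma(N_g)$ is the ring of characteristic classes of $N_g$-bundles. With rational
coefficients it is also the cohomology of the moduli space of real algebraic curves of genus $g-1$
without real points.

Maldonado and Xicot\'encatl \cite{MX} approached the groups $\Gamma^k(N_g)$ through configuration spaces,
and determined the mod-2 cohomology in the case of $\rp^2$. For larger $g$, their Birman exact sequence
leads to the cohomology of $\Gamma(N_g)$ itself. In degrees which are small compared with $g$, this is
governed by the stability theorem of Wahl \cite{Wa}, see also \cite{RW}, \cite{Vi}. Outside that range there
are computations in low genus \cite{Za}, a description by M\"obius graphs \cite{Bra}, and a formula for the
orbifold Euler characteristic \cite{GHJ}. Ivanov \cite{Iv} showed that the virtual cohomological dimension
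of $\Gamma(N_g)$ is $2g-5$.

For orientable surfaces the corresponding dimension is $4h-5$. Church, Farb and Putman \cite{CFP}
conjectured that the rational cohomology at any fixed distance from it vanishes when $h$ is large. This was
disproved by Chan, Galatius and Payne \cite{CGP}, who used the weight filtration of the moduli space $\M_h$
to show that $H^{4h-6}(\M_h;\Q)$ grows exponentially. Their argument does not apply to $N_g$, whose moduli
space is not a complex variety, nor even an orientable orbifold.\\

Our aim is to compare the two kinds of groups directly, near the top degree. If $g=2h+1$, then $N_g$ is
obtained from $S_h$ by replacing a point with a crosscap. The stabilizer $\Gamma_\gamma$ of the core $\gamma$
of the crosscap is the mapping class group of $S_h$ with one marked point, orientation reversing classes
included. The main result (Theorem \ref{T:main}) is that for every odd $g\geq 5$ the restriction
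\begin{equation}\label{E:restriction}
H^{2g-6}(\Gamma(N_g);\Q) \longrightarrow H^{2g-6}(\Gamma_\gamma;\Q)
\end{equation}
is surjective. Nothing of the kind holds in low degrees: for large $g$, surjectivity already fails in degree 4.

Let $a_h$ be the dimension of the weight $h$ part of the Grothendieck--Teichm\"uller Lie algebra $\grt$.
Combining the main result with \cite{CGP} we obtain (Theorem \ref{T:growth})
$$ \dim H^{2g-6}(\Gamma(N_g);\Q) \;\geq\; a_{(g-1)/2} \qquad \text{for } g\equiv 1 \pmod 4 .$$
For these $g$ the bound is positive from $g=17$ on, and it eventually exceeds $1.15^{\,g}$. Thus the
vanishing predicted in \cite{CFP} fails for non-orientable surfaces too, at distance one from the top. The same
bound holds for $H^{2g-6}(\Gamma^1(N_g);\Q)$, and for $H^{2g-3}(\Gamma^k(N_g);\Q)$ when $k\geq 2$. The congruence
comes from the sign with which a reflection of $S_h$ acts on the classes of \cite{CGP}. We do not decide whether
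$H^{2g-6}(\Gamma(N_g);\Q)$ is non-zero for the other residues of $g$.\\

The proof has two parts. We first show that every class in the target of (\ref{E:restriction}) is dual to a family
of 3-sheeted covers of the plane whose branch points lie on a horizontal line. This rests on Bianchi's work on Hurwitz
spaces \cite{Bi1}, \cite{Bi2}. We then place that line in a half-plane, add a fourth sheet, glue the sheets in pairs along
the boundary, and let the line descend. The result is a family of non-orientable surfaces, which acquires an unwanted
boundary when the line reaches the edge. We cancel this boundary with similar families built from connected 4-sheeted
covers. This is possible because the number $2^{2h}-1$ is odd.\\

Section 2 restates the problem in terms of Borel--Moore homology. Section 3 contains what we need about Hurwitz spaces,
including the mod-2 lemma. In section 4 we construct the families of non-orientable surfaces and study how they
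degenerate. The main theorem is proved in section 5, and the lower bounds are derived in section 6.


\section{Moduli spaces and mapping class groups}

Fix $h\geq 2$ and put $g=2h+1$, so that $2g-6=4h-4$. Coefficients are rational unless indicated, and $\BM_*$ denotes
Borel--Moore homology. All moduli spaces are coarse. We write $\M_{h,1}$ for the moduli space of pairs $(C,q)$, where $C$ is
a Riemann surface of genus $h$ and $q\in C$.

A one-sided simple closed curve in $N_g$ is {\em characteristic} if its complement is orientable. Such curves form a single
$\Gamma(N_g)$-orbit, and any two of them meet. Fix one of them, $\gamma$, and an orientation of its complement. Collapsing
$\gamma$ to a point identifies its stabilizer $\Gamma_\gamma$ with the extended mapping class group of the pointed surface
$S_h$. Hence $H^*(\Gamma_\gamma)$ is the part of $H^*(\M_{h,1})$ fixed by complex conjugation.

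The Teichm\"uller space of $N_g$ has dimension $6h-3$. Let $\widehat{\mathcal T}$ be obtained from it by adding the hyperbolic
surfaces in which one characteristic curve, and nothing else, has been pinched; see \cite{Se} for degenerations of non-orientable
surfaces. In Fenchel--Nielsen coordinates a one-sided curve has a length but no twist. Therefore $\widehat{\mathcal T}$ is a
contractible manifold with boundary, on which $\Gamma(N_g)$ acts properly. Its boundary consists of one copy of the Teichm\"uller
space of the pointed $S_h$ for each characteristic curve. At a boundary point $(C,q)$, the orientation double cover degenerates to
the stable curve $C\cup_q \overline C$.

Let $T\subset\Gamma(N_g)$ be the subgroup generated by Dehn twists. It has index two \cite{Li}. We work with
$$ X=\widehat{\mathcal T}/T $$
and denote by $\iota$ the involution of $X$ given by $\Gamma(N_g)/T$. A Dehn twist is a translation in suitable Fenchel--Nielsen
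coordinates, so $X$ is an oriented orbifold with boundary.

A homeomorphism supported in an orientable subsurface is isotopic to a product of Dehn twists. Thus a surface of type $N_g$, together
with a characteristic curve and an orientation of its complement, determines a point of $X$. In particular there is a proper map
$$ \kappa:\M_{h,1}\longrightarrow \partial X\subset X, $$
and the maps $\kappa$ and $\iota\kappa$ present $\partial X$ as the quotient of $\M_{h,1}\sqcup\M_{h,1}$ by an involution.

\begin{lemma}\label{L:duality}
If $\kappa_*:\BM_{2h}(\M_{h,1})\to \BM_{2h}(X)$ is zero, then the map (\ref{E:restriction}) is surjective.
\end{lemma}

\begin{pf}
The images of $\kappa_*$ and $\iota_*\kappa_*$ span $\BM_{2h}(\partial X)$, so $\BM_{2h}(\partial X)\to\BM_{2h}(X)$ is zero. By
Lefschetz duality this map is the connecting homomorphism $H^{4h-4}(\partial X)\to H^{4h-3}(X,\partial X)$. Hence
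$H^{4h-4}(X)\to H^{4h-4}(\partial X)$ is onto. Its $\iota$-invariant part is (\ref{E:restriction}).
\end{pf}

It will be convenient to disregard hyperelliptic surfaces. Let $Y\subset X$ consist of the interior points whose orientation double
cover is hyperelliptic and of the boundary points $(C,q)$ with $C$ hyperelliptic. The set $Y$ is closed, since every component of a
stable limit of hyperelliptic curves has a map of degree at most two onto $\cp^1$.

\begin{lemma}\label{L:hyp}
$\BM_{2h}(Y)=0$. Consequently, the restriction $\BM_{2h}(X)\to\BM_{2h}(X\setminus Y)$ is injective.
\end{lemma}

\begin{pf}
The moduli space of hyperelliptic curves has the rational cohomology of a point. The universal curve over it, whose coarse fibers are
spheres, has cohomology only in degrees 0 and 2. Its real dimension is $4h$, so its Borel--Moore homology lies in degrees $4h-2$ and $4h$.
The same then holds for $Y\cap\partial X$.

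Now take an interior point $N$ of $Y$. The antiholomorphic involution of its double cover descends to the hyperelliptic quotient $\cp^1$.
It does not descend to the antipodal map, for then $N$ would be a double cover of $\rp^2$ with an odd number, $g$, of branch points. So it
descends to complex conjugation, and the double cover is the real curve
$$ y^2=-\prod_{j=1}^{g}(z-z_j)(z-\bar z_j), $$
for a configuration $\{z_j\}$ in the upper half-plane $\HH$ which is unique up to isometry. Let $A$ be the space of these unordered
configurations modulo $PSL_2(\R)$. It is an oriented orbifold of dimension $4h-1$. The preimage of $\partial\HH$ in $N$ is a
characteristic curve with oriented complement, so $Y\setminus\partial X$ is the quotient of $A\sqcup A$ by an involution.

The braid group has no rational cohomology above degree one \cite{Arn}. Since $PSL_2(\R)\simeq S^1$, the Gysin sequence shows that $H^j(A)$
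injects into $H^{j+2}(A)$ for all $j\geq1$, so these groups vanish. Thus $Y\setminus\partial X$ has Borel--Moore homology only in degree
$4h-1$. As $2h<4h-2$, the lemma follows.
\end{pf}


\section{Homology of Hurwitz spaces}

Permutations act on the right. For $\sigma$ in the symmetric group $\Sigma_d$, let $|\sigma|$ be the least number of transpositions with
product $\sigma$. A {\em word} is a sequence $t=(t_1,\dots,t_m)$ of transpositions, and it is {\em reduced} if $|t_1\cdots t_m|=m$. The
{\em height} of the transposition $(a\,b)$ is $\max(a,b)$.

For a commutative ring $K$, let $Z_m(d;K)$ be the module of $K$-valued functions $z$ on the words of length $m$ in $\Sigma_d$ such that
\begin{equation}\label{E:cycle}
\sum_{t_jt_{j+1}=\sigma} z(t_1,\dots,t_m)=0
\end{equation}
for every $j<m$, every $\sigma\neq1$, and every choice of the other $m-2$ letters. All the words in one of these sums have the same product
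and generate the same subgroup.

If $K$ is a field, let $R_d$ be the $K$-algebra with basis $\Sigma_d$, graded by $|\sigma|$, in which the product of $\sigma$ and $\sigma'$ is
$\sigma\sigma'$ when $|\sigma\sigma'|=|\sigma|+|\sigma'|$ and is zero otherwise. Then $Z_m(d;K)$ is the space of cycles of length $m$ and
weight $m$ in the reduced bar complex of $R_d$. Bianchi shows in \cite[Proposition 7.14]{Bi1} and its proof that $R_d$ has a
Poincar\'e--Birkhoff--Witt basis, which we may take to consist of the words with strictly increasing heights. Such an algebra is Koszul, and the
words in which no two consecutive letters form a basis element give a basis of its quadratic dual \cite{Pr}, \cite[Chapter 4]{PP}. We record
this as follows.

\begin{theorem}[\cite{Bi1}, \cite{Pr}]\label{T:koszul}
Over any field $K$, the weight $m$ part of the reduced bar complex of $R_d$ has homology only in degree $m$. Every function on the words of
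length $m$ with weakly decreasing heights extends uniquely to an element of $Z_m(d;K)$.
\end{theorem}

For $d\geq2$, let $\OO_d$ be the space of triples $(C,q,f)$, where $C$ has genus $h$ and $f$ is a meromorphic function whose only pole is $q$, of
order $d$, together with a numbering of the sheets of $f$ below all the finite branch values for which the total monodromy is $(1\,2\cdots d)$.
By \cite{Bi2}, $\OO_d$ is homeomorphic to the space of finite configurations in $\C$ endowed with $\Sigma_d$-valued monodromy, where the total
monodromy is $(1\,2\cdots d)$ and the local monodromies $\sigma\neq1$ satisfy
$$ \sum|\sigma|=n_d, \qquad n_d=2h+d-1 .$$
In this space points may collide exactly when the norms $|\sigma|$ add up. Let $W_d$ be the space of triples $(C,q,f)$ with no numbering, taken
modulo $f\mapsto \alpha f+\beta$ for $\alpha\in\C^*$ and $\beta\in\C$.

The next lemma uses the Fox--Neuwirth--Fuks stratification \cite{Fu}, which was applied to Hurwitz spaces in \cite{ETW} and \cite{Bi1}.

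\begin{lemma}\label{L:rows}
$\BM_j(W_d)=0$ for $j<n_d-2$. Every class in $\BM_{n_d-2}(W_d)$ is represented by a cycle $\sum z(t)\,\Delta_t$ with $z\in Z_{n_d}(d;\Q)$. Here $t$
runs over the words with product $(1\,2\cdots d)$, and $\Delta_t$ is the cell of covers with real branch values $0=x_1<\dots<x_{n_d}=1$ and
monodromies $t_1,\dots,t_{n_d}$.
\end{lemma}

\begin{pf}
Let $L_m$ be the space of configurations on the real line, with $\sum|\sigma|=m$ and arbitrary total monodromy. It has one open $l$-cell for each
sequence $(\sigma_1,\dots,\sigma_l)$ of non-trivial permutations of total norm $m$. The faces of a cell are given by the allowed collisions of
neighbors. So the complex of Borel--Moore cellular chains of $L_m$ is the weight $m$ part of the reduced bar complex of $R_d$. Its homology is
$Z_m(d;\Q)$, in degree $m$.

Filter $\OO_d$ by the closed subsets on which the branch values have at most $r$ different imaginary parts. Number the sheets below each horizontal
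row by continuation along the far left. Then the stratum with exactly $r$ rows is a disjoint union of open and closed subsets of the spaces
$$ \R^r\times L_{m_1}\times\dots\times L_{m_r},\qquad m_1+\dots+m_r=n_d .$$
Its Borel--Moore homology lies in degree $n_d+r$. Hence $\BM_j(\OO_d)=0$ for $j\leq n_d$, and $\BM_{n_d+1}(\OO_d)$ comes from the stratum with one row.

There are always at least two distinct finite branch values. Normalizing by translations and positive dilations, we get
$\OO_d\cong\C\times\R_{>0}\times\OO_d'$. So $\BM_j(\OO_d')=0$ for $j<n_d-2$, and the group in degree $n_d-2$ is spanned by the cycles in the statement.
Finally, $W_d$ is the quotient of $\OO_d'$ by a circle acting with finite isotropy groups. In the Gysin sequence
$$ \BM_j(\OO'_d)\longrightarrow \BM_j(W_d)\longrightarrow \BM_{j-2}(W_d), $$
induction on $j$ shows that the first map is onto for $j\leq n_d-2$.
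\end{pf}

From now on put
$$ n=n_3=2h+2,\qquad \rho=(1\,2\,3),\qquad \Delta=\{0=x_1\leq x_2\leq\dots\leq x_n=1\}. $$
Thus $\Delta$ is a simplex of dimension $2h$. A {\em block} of $x\in\Delta$ is a maximal set of indices with the same coordinate. Given a word of
length $n$, we call a block reduced if the corresponding subword is reduced.

A word of length $n$ in $\Sigma_4$ with product $\rho$ either lies in $\Sigma_3$ or generates a transitive subgroup. We call it {\em trigonal} in the
first case and {\em transitive} in the second. A trigonal word $t$ and a point $x$ with reduced blocks define a 3-sheeted cover, and so a point
$C_t(x)\in\M_{h,1}$. Let $\M'\subset\M_{h,1}$ be the open set where $C$ is not hyperelliptic.

\begin{theorem}\label{T:trigonal}
The restriction to $\M'$ of any class in $\BM_{2h}(\M_{h,1})$ is represented by the part over $\M'$ of a chain $\sum z(t)\,C_t$, where
$z\in Z_n(3;\Q)$ is supported on trigonal words.
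\end{theorem}

\begin{pf}
We use the filtration by pole order that underlies Arbarello's flag \cite{Arb}. Let $P_d$ be the space of pairs $(C,q)$ together with a line in
$H^0(C,\OO(dq))/\C$. These spaces are proper over $\M_{h,1}$. They form a sequence of closed subspaces
$\emptyset=P_1\subset P_2\subset\cdots$, and $P_d\setminus P_{d-1}=W_d$.

For $d\geq 2h$, the Riemann--Roch theorem shows that $P_d$ is a projective bundle over the orbifold $\M_{h,1}$. Hence
$\BM_{2h}(P_d)\to\BM_{2h}(\M_{h,1})$ is onto. By Lemma \ref{L:rows} we have $\BM_{2h}(W_d)=0$ for $d\geq4$, so $\BM_{2h}(P_3)\to\BM_{2h}(\M_{h,1})$ is
onto as well. The part of $P_3$ over $\M'$ is an open subset of $W_3$, and the second assertion of Lemma \ref{L:rows} completes the proof.
\end{pf}

We now pass from three sheets to four. Let $V\subset\Sigma_4$ be the normal subgroup of order four, and let $r:\Sigma_4\to\Sigma_3$ be the retraction with
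kernel $V$:
$$ (1\,2),(3\,4)\mapsto(1\,2),\qquad (1\,3),(2\,4)\mapsto(1\,3),\qquad (2\,3),(1\,4)\mapsto(2\,3). $$
We apply $r$ to words letter by letter. Let $\Omega$ be the set of trigonal words in the letters $(1\,3)$ and $(2\,3)$.

\begin{lemma}\label{L:mod2}
For every $w\in\Omega$ there is an element $y_w\in Z_n(4;\Z)$, supported on transitive words, such that for all $w'\in\Omega$
$$ \sum_{r(t)=w'}y_w(t)\equiv\begin{cases}1&\text{if } w'=w\\ 0&\text{otherwise}\end{cases}\pmod 2 .$$
\end{lemma}

\begin{pf}
The words in $\Omega$ have constant height. By Theorem \ref{T:koszul} there is $u\in Z_n(3;\F_2)$ which equals 1 on $w$ and 0 on the rest of $\Omega$.
We claim that $u\circ r$ satisfies (\ref{E:cycle}). If $\sigma$ is a 3-cycle, then $r$ maps its three factorizations bijectively to those of $r(\sigma)$,
so the sum vanishes. If $\sigma\in V$, then its two factorizations have the same image under $r$, so the sum vanishes mod 2. Thus
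$u\circ r\in Z_n(4;\F_2)$.

The space $Z_n(4;K)$ is the kernel of an integer matrix, and by Theorem \ref{T:koszul} it has the same dimension for $K=\Q$ and $K=\F_2$. Therefore
$Z_n(4;\Z)\to Z_n(4;\F_2)$ is onto. Lift $u\circ r$, and set the lift equal to zero outside the transitive words. This preserves (\ref{E:cycle}), and we
call the result $y_w$.

It remains to see that an odd number of transitive words lie over $w'$. There are $2^n$ words $t$ with $r(t)=w'$, and their products lie in the coset
$\rho V$. Conjugation by $V$ permutes these words and is simply transitive on $\rho V$. So exactly $2^{n-2}$ of them have product $\rho$. The only trigonal
one is $w'$ itself, which leaves $2^{2h}-1$ transitive words.
\end{pf}

\n
{\bf Remark:} The map $r$ takes a 4-sheeted cover to its cubic resolvent. The number $2^{2h}-1$ is that of the points of order two in the Jacobian of a
trigonal curve, as in the construction of Recillas \cite{Re}.


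\section{Branched covers of the half-plane}

In this section $t$ is a trigonal or transitive word, and $s=(1\,2)(3\,4)$. We associate to $t$ a family of surfaces over part of the prism
$\Delta\times[0,\infty]$. It is a variant of the slit domains of \cite{Bo}, \cite{Za}. Call a point $(x,\tau)$ of the prism {\em regular} for $t$ in the
following cases:

\begin{enumerate}
\item $0<\tau<\infty$ and all the blocks of $x$ are reduced;
\item $\tau=0$, the $x_j$ are distinct, and no letter of $t$ is $(1\,2)$ or $(3\,4)$;
\item $\tau=\infty$, the word $t$ is trigonal, and all the blocks of $x$ are reduced.
\end{enumerate}

\n
The regular points form an open set which contains the interior of the prism.

Let $(x,\tau)$ be regular, with $\tau<\infty$. Take four copies of $\C$. Cut them along the vertical rays going up from $x_j+i\tau$ and down from
$x_j-i\tau$. Reglue them so that, on crossing from left to right, sheet $a$ passes to sheet $a t_j$ at the $j$-th upper ray and to sheet $a s t_j s$ at the
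$j$-th lower ray. When rays coincide, the permutations are multiplied in order. Completing at infinity, we get a 4-sheeted branched cover
$\widetilde N\to\cp^1$. It is connected, since $\rho$ and $s\rho s$ generate a transitive group.

The monodromy at infinity is $(\rho s\rho^{-1})s$, a non-trivial element of $V$, so there are two double poles. When $\tau=0$, the monodromy $t_jst_js$ at
$x_j$ is also a non-trivial element of $V$. In all cases the total branching is therefore $2n+2$, and $\widetilde N$ has genus $n-2=2h$.

The rule $(z,a)\mapsto(\bar z,as)$ defines an antiholomorphic involution of $\widetilde N$. Its fixed set is a 1-manifold and can only contain points over
branch values, so it is empty. The quotient
$$ N_t(x,\tau) $$
is a closed non-orientable surface of genus $g$ with a conformal structure. It consists of four sheets over the closed upper half-plane, branched at the
points $x_j+i\tau$ and glued by $s$ along the real axis, together with {\em a single point over $\infty$}. Since no branching is lost in the collisions that we
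allow, it depends continuously on $(x,\tau)$.

We lift this family to $X$. Suppose that $0<\tau<\infty$, and choose a closed round disc $D\subset\HH$ with all the points $x_j+i\tau$ in its interior. The
space of such discs is contractible. Let $U$ be the oriented part of $N_t(x,\tau)$ over $D$.

\begin{itemize}
\item If $t$ is trigonal, $U$ consists of a disc and a surface of genus $h$ with one boundary curve. The complement of the latter is a M\"obius band. As in
section 2, this determines a point of $X$.

\item If $t$ is transitive, $U$ has genus $h-1$ and two boundary curves. Its complement, with the sheets numbered along the real axis, depends only on $\rho$
and $s$. So these complements are all identified, canonically up to isotopy. Fix one such surface as a model for $N_g$. The identification of the complements
extends over $U$, and two extensions differ by an element of $T$. This again determines a point of $X$.
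\end{itemize}

\n
These lifts are continuous, and they extend to the regular points with $\tau=0$. If $t$ is trigonal and $\tau\to\infty$, then the core of the M\"obius band is
pinched, while the rest converges to $C_t(x)$ minus its pole. So the lift extends to the regular points with $\tau=\infty$ by the value $\kappa(C_t(x))$.

Let $(X\setminus Y)^+$ be the one-point compactification, with base point $*$. Define
$$ \Phi_t:\Delta\times[0,\infty]\longrightarrow (X\setminus Y)^+ $$
by the construction above, sending to $*$ the non-regular points and the points whose image lies in $Y$.

\begin{theorem}\label{T:continuous}
The map $\Phi_t$ is continuous.
\end{theorem}

\begin{pf}
Continuity at regular points has been explained. Consider a sequence of interior points of the prism tending to a non-regular point $(x,\tau)$, and suppose
that the corresponding surfaces $N$ converge to some $N_\infty\in X$. Since the interior is dense, it is enough to show that $N_\infty\in Y$. We omit the index
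of the sequence and pass to subsequences freely.

We choose a set $B$ of branch points and a region $D$ containing them, in one of three ways:
\begin{enumerate}
\item[(a)] If $\tau=\infty$ and $t$ is transitive, $B$ consists of all the points and $D\subset\HH$ is a disc.
\item[(b)] Otherwise, if $\tau>0$, then $B$ is a non-reduced block and $D\subset\HH$ is a disc.
\item[(c)] If $\tau=0$, then $B$ is a block which has more than one element or carries the letter $(1\,2)$ or $(3\,4)$, and $D$ is a half-disc centered on the
real axis.
\end{enumerate}
In (b) and (c) we have $|B|\leq n-1$, because $x_1\neq x_n$. In each case we can arrange that the circle or half-circle bounding $D$ is the core of an annulus or
half-annulus without branch points whose modulus tends to infinity.

The preimage of this core in $N$ is a union of two-sided curves whose extremal lengths tend to zero. Since $N_\infty\in X$, each of them eventually bounds
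either a disc or a M\"obius band with orientable complement. In particular each of them separates $N$. The part $E$ of $N$ over the complement of $D$ is
connected, because there is only one point over $\infty$. It follows that every component of the part over $D$ has exactly one boundary curve. This rules out
case (a), where that part is connected and has two.

In the other cases, some component $I$ of the part over $D$ is not a disc. In (b) this follows from the Riemann--Hurwitz formula, as $B$ is not reduced. In (c)
the part over $D$ has Euler characteristic $2-|B|$. So it is a union of discs only if $|B|=1$ and it is connected, and the choice of $B$ excludes this. Let $J$ be the
closure of $N\setminus I$. Let $e$ be the number of sheets of $I$ and $b\leq n-1$ its number of ramification points. Recall that $\chi(N)=3-n$.

In case (b) the surface $I$ is orientable, so $J$ has to be a M\"obius band. Then $I$ has genus $h$ and $e-b=\chi(I)=3-n$, which gives $e\leq2$.

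In case (c) we have $\chi(I)=e/2-b$, and there are three possibilities.
\begin{itemize}
\item $J$ is a disc. Then $e/2-b=2-n$, so $e=2$. The preimage of $I$ in $\widetilde N$ has genus $2h$ and has degree two over its image in $\cp^1$.
\item $J$ is a M\"obius band and $I$ is orientable of genus $h$. Then the preimage of $I$ in $\widetilde N$ consists of two copies of $I$, each of degree $e/2\leq 2$
over its image.
\item $I$ is a M\"obius band and $J$ is orientable of genus $h$. A second component over $D$, if there is one, has two sheets. Being orientable it is unramified, and so
it is a disc. Thus $E$ is orientable of genus $h$, and its preimage in $\widetilde N$ consists of two copies of $E$, each of degree two over its image.
\end{itemize}

In every case we have found a connected piece of $\widetilde N$, bounded by curves whose extremal lengths tend to zero, which has degree at most two over its image and carries the
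whole genus of a component of the stable limit of $\widetilde N$. Now pass to the limit as admissible covers of a tree of spheres \cite{HM}. That component lies in the limit of the
piece, so it maps onto one of the spheres with degree at most two. Hence it is hyperelliptic, and $N_\infty\in Y$.
\end{pf}

We write $\Phi_t^0$ and $\Phi_t^\infty$ for the restrictions of $\Phi_t$ to $\tau=0$ and $\tau=\infty$, regarded as singular $2h$-simplices. Chains in $(X\setminus Y)^+$
are taken relative to $*$, so that cycles define Borel--Moore classes of $X\setminus Y$.

\begin{lemma}\label{L:sides}
Let $z\in Z_n(4;\Q)$ be supported on words with product $\rho$. Then $\sum z(t)\,\Phi_t^0$ and $\sum z(t)\,\Phi_t^\infty$ are homologous cycles.
\end{lemma}

\begin{pf}
Consider the side $x_j=x_{j+1}$ of the prism. If $t_j=t_{j+1}$, this side has no regular points and $\Phi_t$ sends it to $*$. Otherwise the regular points of this side, the
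surfaces over them and their lifts to $X$ depend on $t_j$ and $t_{j+1}$ only through their product. By (\ref{E:cycle}), all the sides cancel in the boundary of
$\sum z(t)\,\Phi_t$. Only the top and the bottom remain.
\end{pf}

No point of $\partial\Delta\times\{0\}$ is regular. So each $\Phi_t^0$ is a cycle by itself, and we denote its class by
$$ e_t\in\BM_{2h}(X\setminus Y). $$

\begin{lemma}\label{L:bottom}
If $r(t)\notin\Omega$, then $e_t=0$. If $r(t)=w\in\Omega$, then $e_t$ is equal to $e_w$ or to $\iota_*e_w$.
\end{lemma}

\begin{pf}
In the first case $t$ contains $(1\,2)$ or $(3\,4)$, so $\Phi^0_t$ is constant.

In the second case, the vertical rays from the points $x_j$ cut the half-plane into regions numbered $0,\dots,n$. The surface $N_t(x,0)$ is made of four copies of each region,
with the vertical sides glued by the $t_j$ and the bottom sides glued by $s$. Put $\pi_j=t_1\cdots t_j$, and give the new number $a$ to the sheet $a\pi_j$ over the $j$-th region.
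Now the vertical sides are glued by the identity, and the bottom sides of the $j$-th region are glued by $\pi_js\pi_j^{-1}$. Since $V$ is abelian, normal and contains $s$, this
permutation depends only on $r(\pi_j)$.

So the families $N_t(x,0)$ and $N_w(x,0)$ over the interior of $\Delta$ are isomorphic. That interior is connected, so their markings differ by a constant element of
$\Gamma(N_g)/T$.
\end{pf}


\section{The rational cohomology of $\Gamma(N_g)$}

\begin{theorem}\label{T:main}
Let $g=2h+1\geq5$, and let $\Gamma_\gamma\subset\Gamma(N_g)$ be the stabilizer of a characteristic curve. Then the restriction
$$ H^{2g-6}(\Gamma(N_g);\Q)\longrightarrow H^{2g-6}(\Gamma_\gamma;\Q) $$
is surjective. Equivalently, $H_{2g-6}(\Gamma_\gamma;\Q)\to H_{2g-6}(\Gamma(N_g);\Q)$ is injective.
\end{theorem}

\begin{pf}
We first show that all the classes $e_t$ vanish. If $t$ is transitive, then $\Phi_t^\infty$ is constant. So Lemma \ref{L:sides}, applied to the element $y_w$ of Lemma
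\ref{L:mod2}, gives
$$ \sum_t y_w(t)\,e_t=0\qquad\text{for every } w\in\Omega .$$
Project these equations to one of the two eigenspaces of $\iota_*$, and write $\bar e_t$ for the projection of $e_t$. By Lemma \ref{L:bottom} they become
$$ \sum_{w'\in\Omega} m_{ww'}\,\bar e_{w'}=0,\qquad\text{where}\quad m_{ww'}=\sum_{r(t)=w'}\pm\, y_w(t). $$
Whatever the signs are, Lemma \ref{L:mod2} says that the integer matrix $(m_{ww'})$ is the identity mod 2. Its determinant is odd, so it is invertible over $\Q$ and all the
$\bar e_{w'}$ are zero. This holds for both eigenspaces. Using Lemma \ref{L:bottom} once more, we get $e_t=0$ for every $t$.

Now let $c\in\BM_{2h}(\M_{h,1})$, and choose $z$ for it as in Theorem \ref{T:trigonal}. Extended by zero, $z$ belongs to $Z_n(4;\Q)$. Since $\kappa^{-1}(X\setminus Y)=\M'$, the
restriction of $\kappa_*c$ to $X\setminus Y$ is represented by $\sum z(t)\,\Phi_t^\infty$. By Lemma \ref{L:sides} it is equal to $\sum z(t)\,e_t=0$. Lemma \ref{L:hyp} now gives
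$\kappa_*c=0$, and the theorem follows from Lemma \ref{L:duality}.
\end{pf}

\n
{\bf Remark:} The degree matters. For large $g$, the group $H^4(\Gamma(N_g);\Q)$ has dimension one \cite{Wa}. On the other hand, $H^4(\Gamma_\gamma;\Q)$ contains the four independent
classes $\kappa_2$, $\kappa_1^2$, $\kappa_1\psi$ and $\psi^2$, where the $\kappa_i$ are the Miller--Morita--Mumford classes and $\psi$ is the Euler class at the marked point.


\section{Explicit calculations}

Let $\M_h^{\rm trop}$ be the moduli space of tropical curves of genus $h$, and recall that $a_h$ is the dimension of the weight $h$ part of $\grt$. We use the following result, which
relies on theorems of Willwacher \cite{Wi} and Brown \cite{Bro}.

\begin{theorem}[\cite{CGP}]\label{T:CGP}
The short geodesics of a hyperbolic surface and their lengths define a proper map $\lambda:\M_h\to\M_h^{\rm trop}$, which induces a surjection on $\BM_{2h}$. The space
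$\BM_{2h}(\M_h^{\rm trop})$ has dimension $a_h$. This number is at least the dimension of the weight $h$ part of the free Lie algebra with one generator in each odd weight $\geq3$.
In particular $a_h>0$ for $h\geq7$, and $a_h>\beta^h$ for large $h$ whenever $0<\beta<\beta_0$, where $\beta_0=1.3247\ldots$ is the real root of $x^3-x-1$.
\end{theorem}

\begin{theorem}\label{T:growth}
If $g\geq5$ and $g\equiv1\pmod4$, then
$$ \dim H^{2g-6}(\Gamma(N_g);\Q)\;\geq\;a_{(g-1)/2}. $$
For such $g$, the group is non-zero when $g\geq17$, and its dimension exceeds $1.15^{\,g}$ when $g$ is large.
\end{theorem}

\begin{pf}
The universal curve $\M_{h,1}\to\M_h$ is proper. It is surjective on Borel--Moore homology, since the Euler class has non-zero degree on its fibers. Composing with $\lambda$, we
get a surjection
$$ \BM_{2h}(\M_{h,1})\longrightarrow\BM_{2h}(\M_h^{\rm trop}). $$
The map $\lambda$ does not depend on the orientation of the surface. So the classes fixed by complex conjugation already map onto the target, and they form a space of dimension at least
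$a_h$.

The complex dimension of $\M_{h,1}$ is $3h-2$, which is even because $h$ is even. Hence conjugation preserves the orientation of $\M_{h,1}$ and commutes with the duality isomorphism
$\BM_{2h}(\M_{h,1})\cong H^{4h-4}(\M_{h,1})$. It follows that $\dim H^{4h-4}(\Gamma_\gamma)\geq a_h$, and Theorem \ref{T:main} gives the inequality. The last assertion holds because
$1.15^2<\beta_0$.
\end{pf}

The first lower bounds given by the free Lie algebra are listed in the following table.

\begin{center}
\begin{tabular}{lccccccc}
\hline
genus $g$ & 17 & 21 & 25 & 29 & 33 & 37 & 41\\
degree $2g-6$ & 28 & 36 & 44 & 52 & 60 & 68 & 76\\
dimension at least & 1 & 1 & 2 & 3 & 5 & 8 & 13\\
\hline
\end{tabular}
\end{center}

\medskip

Finally, we return to surfaces with punctures. Let $F_k(N_g)$ be the space of ordered configurations of $k$ points. For $g\geq3$ the components of $\diff(N_g)$ are contractible \cite{EE}.
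So the Borel construction gives a fiber bundle
$$ F_k(N_g)/\Sigma_k\longrightarrow E_k\longrightarrow B\diff(N_g)\simeq B\Gamma(N_g), $$
whose total space is a $K(\Gamma^k(N_g),1)$ and whose homotopy sequence is the Birman exact sequence of \cite{MX}.

\begin{corollary}
If $g\geq5$ and $g\equiv1\pmod4$, then the groups
$$ H^{2g-6}(\Gamma^1(N_g);\Q)\qquad\text{and}\qquad H^{2g-3}(\Gamma^k(N_g);\Q),\quad k\geq2, $$
all have dimension at least $a_{(g-1)/2}$.
\end{corollary}

\begin{pf}
Since $\chi(N_g)\neq0$, the Becker--Gottlieb transfer shows that $H^*(\Gamma(N_g))$ injects into $H^*(E_1)$. This settles the case $k=1$.

Let $p:\mathcal U\to B\diff(N_g)$ be the bundle whose fiber is the unit tangent bundle $UN_g$, a closed 3-manifold with a canonical orientation. Placing $k$ points along a short geodesic
segment defines a fiberwise map $i_k:\mathcal U\to E_k$. By Theorem \ref{T:growth} it suffices to show that
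$$ p_!\,i_k^*:H^{2g-3}(E_k)\longrightarrow H^{2g-6}(\Gamma(N_g)) $$
is onto, where $p_!$ is integration along the fiber.

The rational cohomology of $N_g$ lies in degrees $\leq1$, and that of its symmetric square lies in degrees $\leq2$. Hence the 4-manifold $F_2(N_g)/\Sigma_2$ has no compactly supported cohomology
in degrees 3 and 4. Its end is the projectivized tangent bundle, so $i_2$ induces an isomorphism $H^3(F_2(N_g)/\Sigma_2)\cong H^3(UN_g)=\Q$. Thus the top row of the Serre spectral sequence of $E_2$
is $H^*(\Gamma(N_g))$. The differentials leaving its term of degree $2g-6$ vanish, because the virtual cohomological dimension is $2g-5$. This proves the claim for $k=2$.

For $k>2$, consider the $\binom k2$-sheeted covering of $E_k$ given by the choice of two of the $k$ points. It maps to $E_2$, and pullback followed by transfer defines
$\theta:H^*(E_2)\to H^*(E_k)$. Over $\mathcal U$ this covering is trivial, and each sheet maps to $E_2$ by a map homotopic to $i_2$. Therefore $i_k^*\theta=\binom k2\,i_2^*$, and the claim follows
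from the case $k=2$.
\end{pf}


\end{document}
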